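\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\m}{\mathfrak m}
\newcommand{\J}{\mathfrak J}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\n}{\mathsf n}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\title[Modules with a finite-dimensional weight space]{Classification of irreducible modules with a finite-dimensional weight space over full toroidal Lie algebras}
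\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible weight modules over a full toroidal Lie algebra that have at least one non-zero finite-dimensional weight space, and we determine which of their weight spaces are finite-dimensional. The result also covers the higher-dimensional Virasoro algebra and the Witt algebra $\W_N$. It extends the classifications of Pal and of Billig--Futorny, in which every weight space is assumed to be finite-dimensional. Along the way we prove the conjecture of Mazorchuk--Zhao [\textit{Proc.\ Roy.\ Soc.\ Edinburgh} 2011] that an irreducible mixed $\W_N$-module is neither dense nor punctured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weight module whose weight spaces are all finite-dimensional is called a Harish-Chandra module. For the Virasoro algebra, Mathieu \cite{M} proved that an irreducible module of this kind is a highest weight module, a lowest weight module, or a quotient of a module of tensor fields on the circle. Mazorchuk and Zhao \cite{MZ1} later found that a single finite-dimensional weight space already forces an irreducible module to be Harish-Chandra. Similar theorems hold for the twisted Heisenberg--Virasoro and Schr\"odinger--Virasoro algebras \cite{SS,LS}.

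Replacing the circle by an $N$-dimensional torus leads to three $\ZZ^N$-graded Lie algebras: the Witt algebra $\W_N$ of vector fields, its abelian extension $\mathcal Vir$ introduced in \cite{EM}, and the full toroidal Lie algebra $\tau$. The irreducible Harish-Chandra modules were classified by Billig and Futorny \cite{BF} for $\W_N$, building on \cite{LZ,MZ2}, and by Pal \cite{P} for $\mathcal Vir$ and $\tau$. Each of them is either a quotient of a module of tensor fields or a highest weight module for a $\ZZ$-grading. Mukherjee has since treated map full toroidal Lie algebras \cite{Mu1} and extended divergence-zero algebras \cite{Mu2}. All these classifications assume that every weight space is finite-dimensional.

For $N\geqslant2$ this assumption is a real restriction. There exist irreducible \emph{mixed} modules, which have both finite- and infinite-dimensional weight spaces in one coset of the weight lattice. Mazorchuk and Zhao \cite{MZ2} showed, under additional hypotheses, that such a $\W_N$-module is \emph{cut}, meaning that its weights lie in a half-space. They conjectured that a mixed module is never \emph{dense} (its weights fill a coset of $\ZZ^N$) or \emph{punctured} (its set of weights is $\ZZ^N\setminus\{0\}$). We know of no earlier proof of this conjecture.

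In this paper we assume finiteness of one weight space only. Let $V$ be a non-trivial irreducible weight module over $\tau$, $\mathcal Vir$ or $\W_N$. We prove the following.
\begin{enumerate}
\item If one weight space in the coset of $V$ is finite-dimensional, possibly zero, then $V$ is cut or is a quotient of a module of tensor fields (Theorem \ref{MainA}). This settles the conjecture.
\item $V$ has a non-zero finite-dimensional weight space if and only if it is a highest weight module $L(G,\prec,X)$. Here $G$ is a subgroup of $\ZZ^N$, $\prec$ is a total order on $\ZZ^N/G$, and $X$ is an irreducible quotient of a module of tensor fields over the subalgebra with degrees in $G$. These data are unique, and they tell exactly which weight spaces are finite-dimensional (Theorem \ref{MainB}).
\end{enumerate}
The modules of \cite{BF,P} are those for which $G$ has corank at most one. Our proof does not use the classification in \cite{P}, so it also gives a new proof of that result.

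Two ideas drive the argument. The first compares polynomial growth with partition growth under an abelian subalgebra of $\tau$. It handles a finite-dimensional weight space of non-zero weight. The second deals with the harder case where only the zero weight space is finite-dimensional: a certain element of $U(\tau)$ is shown to have bounded rank, and therefore to be nilpotent. We also borrow several tools. The intersections of kernels in Section \ref{S3} follow \cite{MZ1}, and the use of generalized highest weight vectors and convexity follows \cite{M,LZ,MZ2}. The quadratic relations of Section \ref{S4} are versions of the differentiators of \cite{BF}. Section \ref{S5} uses a form of the $A$-cover of \cite{BF}, together with the Lie algebra of jets from \cite{E2,B}.

\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} fixes notation and recalls the results that we quote. In Section \ref{S3} we show that a module with a finite-dimensional weight space is cuspidal or cut, apart from the zero weight case. Sections \ref{S4} and \ref{S5} treat that case and the cuspidal modules together. Section \ref{S6} studies modules of the highest weight type, and Section \ref{S7} contains the main theorems.

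\section{Notations and Preliminaries}\label{S2}

We work over $\CC$. A function from $\ZZ$ to a vector space is a polynomial of degree $<m$ exactly when its $m$-th difference vanishes.

\subsection{Full Toroidal Lie Algebra}
Put $\Gamma=\ZZ^N$, $A=\CC[t_1^{\pm1},\dots,t_N^{\pm1}]$ and $D=\mathrm{span}\{d_1,\dots,d_N\}$, where $d_i=t_i\,\partial/\partial t_i$. We regard $\Gamma$ as a subset of $D^*$, so that $u(t^a)=a(u)t^a$ for $u\in D$. Let $\K$ have basis $K_1,\dots,K_N$, and write $K_\xi=\sum_i\xi(d_i)K_i$ for $\xi\in D^*$. Define $\dd:A\to A\otimes\K$ by $\dd t^a=t^aK_a$, and set $\Z=(A\otimes\K)/\dd A$.

Let $\g$ be any finite-dimensional Lie algebra with a symmetric invariant form $(\cdot|\cdot)$, and fix $\kappa_1,\kappa_2\in\CC$. The \emph{full toroidal Lie algebra of rank $N$} is $\tau=A\g\oplus\Z\oplus AD$. The subspace $\Z$ commutes with $A\g\oplus\Z$. For $f,h\in A$, $x,y\in\g$ and $u,u'\in D$, the other brackets are
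\begin{equation}\label{br}
\begin{aligned}
{}[fx,hy]&=fh\,[x,y]+(x|y)\,h\,\dd f,\\
[fu,hx]&=f\,u(h)\,x,\\
[fu,hK_\xi]&=f\,u(h)K_\xi+\xi(u)\,h\,\dd f,\\
[fu,hu']&=f\,u(h)\,u'-h\,u'(f)\,u-\kappa_1u(h)\,\dd(u'(f))+\kappa_2u'(h)\,\dd(u(f)).
\end{aligned}
\end{equation}
These formulas do not depend on the basis of $\Gamma$. For simple $\g$ and $N=n+1$ this is the algebra of \cite{P}. For $\g=0$ it is $\mathcal Vir$, and $\W_N=\mathcal Vir/\Z$. We need general $\g$ in order to induct on $N$. \emph{We always assume that $N\geqslant2$, or that $N=1$ and the form is non-zero.}

Put $\f=\g\oplus\K\oplus D$ and $x(a)=t^ax$ for $x\in\f$. Then $\tau$ is $\Gamma$-graded, with $\tau_a=\{x(a)\mid x\in\f\}$. By (\ref{br}), $[x(a),y(b)]=t^{a+b}z$, where $z\in\f$ is a polynomial in $(a,b)$ of degree at most $3$.

\begin{lmma}\label{Gen}
If $a\neq b$, then $[\tau_a,\tau_b]=\tau_{a+b}$, except possibly when $N=1$ and $a+b=0$. The spaces $\tau_a$ with $a\ne0$ generate $\tau$.
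\end{lmma}
\begin{proof}
We may assume $b\neq0$. The second line of (\ref{br}) produces $t^{a+b}\g$. If $N=1$ and $a+b\ne0$, then $\Z_{a+b}=0$. If $N\geqslant2$, the third line with $u\ne0$, $b(u)=0$ produces $K_a(a+b)$, and then with $b(u)\ne0$ it produces all of $\Z_{a+b}$. Modulo $\Z$ we have $[u(a),u(b)]=(b-a)(u)\,u(a+b)$, which produces $t^{a+b}D$. For the last assertion with $N=1$, note that $K_1\in[t_1\g,t_1^{-1}\g]+\g$ because the form is non-zero.
\end{proof}

\subsection{Weight Modules}
A \emph{weight module} is a module $V=\bigoplus_{\nu\in D^*}V_\nu$ on which $D$ acts diagonally. Its set of weights is $P(V)$. If $V$ is irreducible, then $P(V)$ lies in one coset $\Lambda=\lambda+\Gamma$, and we put
\[
F(V)=\{\mu\in\Lambda\mid\dim V_\mu<\infty\}.
\]
This set includes those $\mu\in\Lambda$ for which $V_\mu=0$. We call $V$ \emph{cuspidal} if $\dim V_\nu$ is bounded, and \emph{trivial} if $\tau V=0$. We say that $V$ is \emph{cut} by a non-zero linear form $\theta$ on $\RR^N$ if $\theta(\nu-\lambda)$ is bounded above for $\nu\in P(V)$.

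\subsection{Modules of Tensor Fields}
Let $E$ be a finite-dimensional irreducible $(\gl_N\oplus\g)$-module and $\lambda\in D^*$. The \emph{tensor module} $T(\lambda,E)=A\otimes E$ is defined by letting $\Z$ act as zero and setting, for $x\in\g$,
\[
x(a)(t^n\otimes e)=t^{n+a}\otimes xe,\qquad
d_i(a)(t^n\otimes e)=t^{n+a}\otimes\Big(\lambda_i+n_i+\sum_ja_jE_{ji}\Big)e,
\]
where the $E_{ji}$ are the matrix units. When $\g E=0$ and $E=\wedge^k\CC^N$, this is the module $\Omega^k(\lambda)$ of differential $k$-forms. Let $\dd\Omega^k(\lambda)$ denote its image under the de Rham differential.

\begin{ppsn}\label{List}
The non-trivial irreducible quotients of tensor modules are the modules $T(\lambda,E)$ other than the $\Omega^k(\lambda)$, and the modules $\dd\Omega^k(\lambda)$ with $0\leqslant k<N$. The modules $\dd\Omega^k(0)$ are punctured and all the others are dense. In particular, none is cut.
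\end{ppsn}
\begin{proof}
For $\g E=0$ this is known; see \cite{E1,GZ} and \cite[Theorem 1.1]{BF}. If $\g E\ne0$, then by Burnside's theorem the identity of $E$ is a linear combination of non-empty products of elements of $\g$. Replacing one factor $x$ by $x(a)$ in each product shows that every submodule is stable under multiplication by $t^a$. Hence $T(\lambda,E)$ is irreducible.
\end{proof}

\subsection{Two Results in Rank One}
Write $e_k=t_1^kd_1\in\W_1$.

\begin{thm}\label{Quoted}\
\begin{enumerate}
\item \cite[Theorem 1]{MZ1} If an irreducible weight $\W_1$-module $V$ has $\dim V_\nu=\infty$, then $\dim V_{\nu+k}=\infty$ for all $k\in\ZZ$.
\item \cite[Section 3]{BF} Let $V$ be a cuspidal $\W_1$-module with weights in one coset of $\ZZ$ (such a module has finite length). Then there is $m$ such that $\sum_{i=0}^m(-1)^i\binom mie_{k-i}e_{l+i}$ annihilates $V$ for all $k,l\in\ZZ$.
\end{enumerate}
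\end{thm}

\section{Generalized Highest Weight Modules}\label{S3}

In this section $V$ is a non-trivial irreducible weight module and $F=F(V)$. We assume $N\geqslant2$ until Subsection \ref{RankOne}.

\subsection{Annihilating Directions}
For $v\in V$ put $S(v)=\{a\in\Gamma\mid\tau_av=0\}$. By Lemma \ref{Gen},
\begin{equation}\label{add}
a,b\in S(v),\ a\ne b\ \Longrightarrow\ a+b\in S(v).
\end{equation}
Let $\C(v)$ be the set of non-zero $\xi\in\RR^N$ that lie in an open cone with all but finitely many of its lattice points in $S(v)$. Since $\tau_a\tau_bv\subseteq\tau_b\tau_av+\tau_{a+b}v$, the vectors $v$ with $\xi\in\C(v)$ form a submodule. So $\C=\C(v)$ is the same open cone for all $v\neq0$.

\begin{dfn}
$V$ is a \emph{generalized highest weight (GHW) module} if $\C\neq\emptyset$.
\end{dfn}

\begin{lmma}\label{GHW}
If $S(v)$ generates the group $\Gamma$ for some $v\ne0$, then $V$ is a GHW module.
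\end{lmma}
\begin{proof}
Choose linearly independent $b_1,\dots,b_N\in S(v)$, and let $\Gamma'$ be the subgroup they generate. Starting from $b_1+b_2$, (\ref{add}) gives $\sum n_ib_i\in S(v)$ whenever all $n_i\geqslant1$. Each element of the finite group $\Gamma/\Gamma'$ is represented by a sum of elements of $S(v)$. Fix one such sum for each. A long lattice vector whose direction is close to that of $\sum b_i$ is obtained by adding one of these sums to some $\sum n_ib_i$ with all $n_i$ large. Adding the summands one at a time, we see from (\ref{add}) that it lies in $S(v)$.
\end{proof}

Compare the next lemma with \cite[Theorem 8]{MZ2}, where a weight is assumed to be missing.

\begin{lmma}\label{Cut}
Let $V$ be a GHW module.
\begin{enumerate}
\item If $v\ne0$ and $b\in S(v)$, then $-b\notin\C$.
\item There is a non-zero linear form $\theta$ that is non-negative on $S(v)$ for every $v\ne0$.
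\item If $F\ne\emptyset$, then $V$ is cut.
\end{enumerate}
\end{lmma}
\begin{proof}
(1) Suppose $-b\in\C$. For $a\in\Gamma\setminus\RR b$ we have $a-kb\in S(v)$ for large $k$, so $a\in S(v)$ by (\ref{add}). Every other element of $\Gamma$ is a sum of two distinct such $a$. Thus $\tau v=0$, a contradiction.

(2) Let $v\ne0$, $b\in S(v)$, $\xi\in\C$ and $r>0$. We claim that $\xi+rb\in\C$. If $\xi\in\RR b$, this follows from (1). Otherwise take an open cone $U\ni\xi$ that misses $\RR b$ and has almost all of its lattice points in $S(v)$. A long lattice vector whose direction is close to that of $\xi+rb$ has the form $a+kb$, with $a\in U$ long and $k\geqslant0$. So (\ref{add}) proves the claim. Since $0\notin\C$, the convex cone generated by all the $S(v)$ does not contain $-\xi$. It therefore lies in a closed half-space.

(3) Take $\mu\in F$ and $b\in\C\cap\Gamma$. Choose $n\geqslant1$ with $\tau_{jb}V_\mu=0$ for all $j\geqslant n$, and put $\mu'=\mu+(n+1)b$. Suppose $0\ne v\in V_{\mu'}$. By (1) there is a largest $j$ with $\tau_{jb}v\ne0$, and $j\geqslant-1$. But $\tau_{jb}=[\tau_{(j+n+1)b},\tau_{-(n+1)b}]$, and $\tau_{(j+n+1)b}$ kills both $v$ and $V_\mu$. This contradiction shows that $V_{\mu'}=0$. Hence $\mu'-\nu\in S(v)$ for all $v\in V_\nu$, and (2) gives $\theta(\nu-\mu')\leqslant0$ for every $\nu\in P(V)$.
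\end{proof}

\subsection{A Growth Argument}
Given $0\ne\alpha\in\Gamma$ and $u,w\in D$ with $\alpha(u)=1$ and $\alpha(w)=0$, put $e_k=u(k\alpha)$ and $I_k=w(k\alpha)$. Then
\begin{equation}\label{HV}
[e_k,I_l]=lI_{k+l},\qquad[I_k,I_l]=0,\qquad[e_k,e_l]=(l-k)e_{k+l}\quad(k+l\ne0).
\end{equation}
A weight vector $v$ is \emph{$\alpha$-primitive} if, for some such $u$ and $w$, we have $e_1v=e_2v=I_1v=0$ and $I_0v\ne0$. It is then killed by all $e_k$ and $I_k$ with $k\geqslant1$. Let $p(k)$ be the number of partitions of $k$.

\begin{lmma}\label{Growth}\
\begin{enumerate}
\item If $v\in V_\nu$ is $\alpha$-primitive, then $\CC[I_{-1},I_{-2},\dots]$ acts freely on $v$. Hence $\dim V_{\nu-k\alpha}\geqslant p(k)$.
\item If $\mu\in F$ and $\mu+\alpha\notin F$, then $V$ has no $\alpha$-primitive vector.
\end{enumerate}
\end{lmma}
\begin{proof}
(1) Let $f$ be a non-zero polynomial of least degree with $fv=0$, and let $l$ be the largest index such that $I_{-l}$ occurs in $f$. By (\ref{HV}), $0=e_lfv=-l\,\nu(w)\,(\partial f/\partial I_{-l})v$. This contradicts minimality.

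(2) Fix $u$ and $w$. Some non-zero $v'\in V_{\mu+\alpha}$ is killed by $e_{-1}$ and $I_{-1}$, and hence by all $I_{-k}$ with $k\geqslant1$. Every vector of $V$ is a finite sum of vectors $x_1\cdots x_jv'$ with $x_i\in\tau_{a_i}$. A monomial of total degree $-k\alpha$ in $I_{-1},I_{-2},\dots$ sends such a vector into
\[
\sum_{k_1+\dots+k_j=k,\ k_i\geqslant0}\tau_{a_1-k_1\alpha}\cdots\tau_{a_j-k_j\alpha}\,v'.
\]
This space has dimension at most $(k+1)^j(\dim\f)^j$. Since $p(k)$ outgrows every polynomial, (1) excludes an $\alpha$-primitive vector.
\end{proof}

\begin{ppsn}\label{NonZero}
If $F$ contains some $\mu\ne0$, then $V$ is cuspidal or cut.
\end{ppsn}
\begin{proof}
Let $\alpha\in\Gamma\setminus\CC\mu$. We claim that $\mu+\alpha$ or $\mu-\alpha$ lies in $F$. Suppose not, and choose $w$ with $\alpha(w)=0\ne\mu(w)$. The operators $e_1$, $I_1$ and $e_{-1}e_2$ map $V_{\mu-\alpha}$ to $V_\mu$, so they have a common null vector $v\ne0$. Then $I_1e_2v=-I_3v=0$, and so
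\[
\mu(w)\,e_2v=I_0e_2v=[e_{-1},I_1]e_2v=0.
\]
Thus $v$ is $\alpha$-primitive, contrary to Lemma \ref{Growth}(2).

By the claim, $\Gamma$ has a basis $\alpha_1,\dots,\alpha_N$ such that $F_0=\{\mu,\mu+\alpha_1,\dots,\mu+\alpha_N\}$ is contained in $F$. If $V$ is not cuspidal, choose $\nu$ with $\dim V_\nu>\dim\f\cdot\sum_{\mu'\in F_0}\dim V_{\mu'}$. Then some non-zero $v\in V_\nu$ has $F_0-\nu\subseteq S(v)$. The set $F_0-\nu$ generates $\Gamma$, so Lemmas \ref{GHW} and \ref{Cut} show that $V$ is cut.
\end{proof}

\subsection{The Case of Rank One}\label{RankOne}

\begin{ppsn}\label{One}
If $N=1$ and $F\ne\emptyset$, then $V$ is cuspidal or cut.
\end{ppsn}
\begin{proof}
Suppose that $V$ is not cut. By the PBW theorem, no non-zero weight vector is killed by all $\tau_k$ with $k\geqslant1$. Let $\mu\in F$ and $e_k=d_1(k)$.

We first show that $\mu-1\in F$. If not, there is a non-zero $v\in V_{\mu-1}$ with $\tau_1v=\tau_{-1}e_2v=0$. Then $x(k)v=0$ for $x\in\g$ and $k\geqslant1$, so $v'=e_2v$ must be non-zero. The vector $v'$ is killed by $\tau_{-1}$ and by all $x(k)$ with $k\geqslant1$. Bracketing with $e_{-1}$ shows that it is killed by $A\g$, and hence by $K_1$. So the ideal $A\g\oplus\CC K_1$ annihilates $V$. This contradicts Theorem \ref{Quoted}(1).

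Suppose now that $V$ is not cuspidal. Mapping a large weight space to $V_{\mu-1}$ and $V_\mu$, we find a non-zero vector killed by $\tau_k$ and $\tau_{k+1}$ for some $k\ne0,-1$. By symmetry we may take $k\geqslant1$. By Lemma \ref{Gen} this vector is killed by $\tau_j$ for all large $j$, and hence so is every vector. Choose $n\geqslant1$ with $\tau_jV_\mu=0$ for $j\geqslant n$. As $V$ is not cut, there is a non-zero $v\in V_{\mu+l}$ with $l\geqslant n$. Since $\tau_j=[\tau_{j+l},\tau_{-l}]$ for $j\geqslant1$, downward induction gives $\tau_jv=0$ for all $j\geqslant1$. This is a contradiction.
\end{proof}

\section{Action of the Quadratic Operators}\label{S4}

We begin with a lemma about graded modules over the Weyl algebra.

\begin{lmma}\label{Weyl}
Let $B=\bigoplus_{j\in\ZZ}B_j$ with $\dim B_j\leqslant C$ for all $j$. Let $\mathsf P,\mathsf Q,\Theta$ be operators of degrees $-1,1,2$. Suppose that $[\mathsf P,\mathsf Q]$ is a non-zero scalar $c$ and that $\Theta$ commutes with $\mathsf P$ and $\mathsf Q$. Then $\Theta^{2C}=0$.
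\end{lmma}
\begin{proof}
The operator $\mathsf Q$ raises the eigenvalues of $H=\mathsf{PQ}$ by $c$, and $\mathsf P$ lowers them by $c$. If $b$ is an eigenvector of $H$, then the span of all $\mathsf P^kb$ and $\mathsf Q^kb$ is stable under $\mathsf P$ and $\mathsf Q$. It is infinite-dimensional, since otherwise $[\mathsf P,\mathsf Q]$ would have trace zero on it. So all $\mathsf P^kb$ are non-zero, or all $\mathsf Q^kb$ are non-zero.

Suppose $\Theta^{2C}B_j\neq0$, and let $\eta$ be an eigenvalue of $H$ on this space. As $\Theta$ commutes with $H$, there is an eigenvector with eigenvalue $\eta$ in each $B_{j+2i}$, $0\leqslant i\leqslant2C$. At least $C+1$ of them satisfy the same alternative. So for a suitable $n$, the operator $H$ has the eigenvalue $\eta+(n-2i)c$ on $B_{j+n}$ for $C+1$ values of $i$. This is impossible.
\end{proof}

In the rest of this section $N\geqslant2$, and $V$ is a non-trivial irreducible weight module that is \emph{either cuspidal or satisfies $F(V)=\{0\}$}. Fix a member $\alpha$ of a basis of $\Gamma$. Our aim is the following result.

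\begin{ppsn}\label{Local}
There is $m$ such that $k\mapsto x(a+k\alpha)\,y(b-k\alpha)\,v$ is a polynomial of degree $<m$ for all $x,y\in\f$, $a,b\in\Gamma$ and $v\in V$.
\end{ppsn}

Call an element of $\Gamma\cup\Lambda$ \emph{generic} if it is not in $\CC\alpha$. In each of $\Gamma$ and $\Lambda$, the non-generic elements form at most one coset of $\ZZ\alpha$. Choose $w\in D$ with $\alpha(w)=0$ and $\nu(w)\ne0$ for all generic $\nu$. Define $e_k$ and $I_k$ as in (\ref{HV}), and put
\[
\Theta=I_1^2-I_0I_2.
\]
By (\ref{br}), $[I_k,x(a)]=(a(w)x+\n_kx)(a+k\alpha)$, where $\n_k\in\mathrm{End}\,\f$ is given by
\[
\n_k\g=0,\qquad\n_kK_\xi=k\,\xi(w)K_\alpha,\qquad\n_ku'=-k\,\alpha(u')\big(w+\kappa_1k\,a(w)K_\alpha\big)\quad(u'\in D).
\]
Note that $\n_0=0$ and $\n_k\n_l=0$. Let $s=t^\alpha$ and $Y_a=t^a\CC[s^{\pm1}]\otimes\f$. Under the natural map $Y_a\to\tau$, the operator $\ad I_k$ lifts to
\begin{equation}\label{delta}
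\delta_k=s^k\big(a(w)+\n_k\big).
\end{equation}
In particular $\delta_1^2-\delta_0\delta_2=a(w)s^2(2\n_1-\n_2)$ has square zero.

\begin{lmma}\label{Rank}
There is $C$ such that $\dim\Theta^3V_\nu\leqslant C$ for all generic $\nu\in\Lambda$.
\end{lmma}
\begin{proof}
This is clear if $V$ is cuspidal. Let $F(V)=\{0\}$, so that $\Lambda=\Gamma$, and let $\nu$ be generic.

\smallskip\noindent\textbf{Claim.} If $v\in V_\nu$ is killed by $\tau_{j\alpha-\nu}$ for $j=0,1,2$, then $v=0$.

Put $\gamma=\alpha-\nu$. Then $v$ is killed by $\tau_\gamma$ and by $\tau_{2\gamma}=[\tau_{-\nu},\tau_{2\alpha-\nu}]$. Since $\nu\notin\CC\gamma$, a non-zero $v$ would be $\gamma$-primitive. Lemma \ref{Growth}(2) with $\mu=0$ rules this out.

\smallskip
Let $B$ be the span of the images of $V_0$ under all words of length at most $2$ in $e_1$ and $I_1$. It is finite-dimensional. Take $j\in\{0,1,2\}$, $x\in\tau_{(j-6)\alpha-\nu}$ and $v\in V_\nu$. We show that $x\Theta^3v\in B$.

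Let $\ell_k$ denote left multiplication by $I_k$ in $U(\tau)$. Right multiplication by $I_k$ is $\ell_k-\ad I_k$, and all these operators commute. Hence
\[
x\,\Theta^3=\big((\ell_1-\delta_1)^2-(\ell_0-\delta_0)(\ell_2-\delta_2)\big)^3x.
\]
Terms containing $\ell_0$ kill $v$, because $I_0V_{j\alpha}=0$. Since $(\delta_1^2-\delta_0\delta_2)^2=0$, the remaining terms contain at least two factors from $\{\ell_1,\ell_2\}$. Now $I_2=[e_1,I_1]$. So $x\Theta^3v$ is a sum of vectors of weight $j\alpha$, each obtained by applying a word of length at least $2$ in $e_1,I_1$ to a weight vector. The leftmost $j$ letters of the word act on a vector of weight $0$. Thus $x\Theta^3v\in B$.

By the Claim, applied to $\nu+6\alpha$, the space $\Theta^3V_\nu$ embeds in a direct sum of $3\dim\f$ copies of $B$.
\end{proof}

\begin{lmma}\label{Nil}
Put $q=2C+3$. Let $\nu$ be generic and $M=\bigoplus_kV_{\nu+k\alpha}$. Then $\Theta^qM=0$, and $I_1$ is invertible on $M$.
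\end{lmma}
\begin{proof}
On $M$ we have $[e_{-1},I_1]=I_0=\nu(w)\ne0$. By (\ref{HV}), $\Theta$ commutes with $e_{-1}$ and $I_1$. Lemma \ref{Weyl}, applied to $\Theta^3M$, gives $\Theta^qM=0$.

Next, $[e_{-2},\Theta]=2\Theta'$, where $\Theta'=I_1I_{-1}-I_0^2$. The element $(\ad e_{-2})^q(\Theta^q)$ annihilates $M$. In the commutative algebra $\CC[I_k\mid k\in\ZZ]$ it is congruent to $q!\,(2\Theta')^q$ modulo $\Theta$. So $\Theta'$ is nilpotent on $M$, and $I_1I_{-1}$ is invertible there.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Local}.}
All degree bounds below depend only on $q$. Fix $\nu$ and $M$ as in Lemma \ref{Nil}. Put $c=\nu(w)$ and $\zeta=I_1/c\in GL(M)$. Call $a\in\Gamma$ \emph{good of order $n$} if $k\mapsto x(a+k\alpha)\zeta^{-k}v$ is a polynomial of degree $<n$ for all $x\in\f$ and $v\in M$.

\smallskip\noindent\textbf{Step 1.} \emph{If $a$ and $\nu+a$ are generic, then $a$ is good of order $4q$.}

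Let $\pi:Y_a\otimes M\to V$ be the action map. It intertwines $\delta_k\otimes1+1\otimes I_k$ with $I_k$. Let $\widehat\Theta$ be the resulting action of $\Theta$ on $Y_a\otimes M$. Lemma \ref{Nil} for $\nu+a$ gives $\pi\widehat\Theta^q=0$.

The operators $s,\n_1,\n_2$ on the first factor and $\zeta,\Theta$ on the second generate a commutative algebra $R$. Its ideal $\mathfrak n=(\n_1,\n_2,\Theta)$ satisfies $\mathfrak n^{q+1}=0$. On $M$ we have $I_2=c\zeta^2-\Theta/c$. Together with (\ref{delta}), this gives
\[
\widehat\Theta\equiv\big(a(w)s+c\zeta\big)^2-\big(a(w)+c\big)\big(a(w)s^2+c\zeta^2\big)=-a(w)\,c\,(s-\zeta)^2\pmod{\mathfrak n}.
\]
By the binomial theorem, $(s-\zeta)^{4q}\in\widehat\Theta^qR$. Hence $\pi(s-\zeta)^{4q}=0$. Evaluating on $t^{a+k\alpha}x\otimes\zeta^{-k-4q}v$ proves Step 1.

\smallskip\noindent\textbf{Step 2.} \emph{If $a$ and $b$ are good of order $n$, then for $x,y\in\f$ and $v\in M$ the function}
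\[
\Phi(k,l)=x(a+k\alpha)\,y(b+l\alpha)\,\zeta^{-k-l}v
\]
\emph{is a polynomial of degree at most $3n+1$.}

Define $\Phi'$ in the same way, with the factors $x(a+k\alpha)$ and $y(b+l\alpha)$ interchanged. Let $\Delta_1,\Delta_2$ be the forward differences in $k$ and $l$. By hypothesis $\Delta_2^n\Phi=0$ and $\Delta_1^n\Phi'=0$. For fixed $k+l$, the function $\Phi-\Phi'$ is a polynomial in $k$ of degree at most $3$. So $(\Delta_1-\Delta_2)^4(\Phi-\Phi')=0$, and therefore $(\Delta_1-\Delta_2)^4\Delta_1^n\Phi=0$. Since $\Delta_1^{n+3}$ lies in the ideal generated by $(\Delta_1-\Delta_2)^4$ and $\Delta_2^n$, we get $\Delta_1^{2n+3}\Phi=0$.

\smallskip\noindent\textbf{Step 3.} \emph{Every $a\in\Gamma$ is good of bounded order.}

As $N\geqslant2$, we can write $a=a'+a''$ with $a'$ and $a''$ as in Step 1. For $u\in D$ with $\alpha(u)=1$ and $x\in\f$, put
\[
z_l=[u(a'),x(a''+l\alpha)]-[u(a'+\alpha),x(a''+(l-1)\alpha)].
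\]
By Step 2, $z_l\zeta^{-l}v$ is a polynomial in $l$ of bounded degree. By (\ref{br}), $z_l=x(a+l\alpha)$ if $x\in\g$, or if $x=K_\xi$ with $\xi(u)=0$. As $u$ varies, these $\xi$ span $D^*$. This settles all $x\in\g\oplus\K$. For $x\in D$ we have
\[
z_l=\big(x+\alpha(x)u+K_{\xi(l)}\big)(a+l\alpha),
\]
where $\xi(l)$ is a polynomial of degree at most $3$. The map $x\mapsto x+\alpha(x)u$ is a bijection of $D$, so Step 3 follows.

\smallskip\noindent\textbf{Step 4.} Steps 2 and 3 with $l=-k$ prove the proposition for vectors of generic weight. The spaces $\tau_{a'}$ with $a'$ generic generate $\tau$, and $\tau V=V$. So a vector of non-generic weight is a sum of vectors $zv'$, where $z\in\tau_{a'}$ and $v'$ has generic weight. Writing $x_k=x(a+k\alpha)$ and $y_k=y(b-k\alpha)$, we have
\[
x_ky_kzv'=z\,x_ky_kv'+[x_k,z]\,y_kv'+x_k\,[y_k,z]\,v'.
\]
This raises the degree bound by at most $3$.\qed

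\section{Classification of Irreducible Cuspidal Modules}\label{S5}

\begin{thm}\label{Tensor}
Let $V$ be a non-trivial irreducible weight module. Suppose that $V$ is cuspidal, or that $N\geqslant2$ and $F(V)=\{0\}$. Then $V$ is a quotient of a tensor module. In particular, the second case does not occur.
\end{thm}

We need some preparation. Let $\m=(t_1-1,\dots,t_N-1)\subseteq A$, with $\m^j=A$ for $j\leqslant0$. For $r\geqslant0$ set
\[
\J_r=\m^{r+1}D+\m^r\g+\m^{r-1}\K\subseteq\tau.
\]
The following facts are read off from (\ref{br}).
\begin{itemize}
\item $[\J_r,\J_{r'}]\subseteq\J_{r+r'}$.
\item $\J_0/\J_1\cong\gl_N\oplus\g$, with $(t_j-1)d_i$ corresponding to $E_{ji}$.
\item The element $\mathcal E=\sum_i(t_i-1)d_i$ acts on $\J_r/\J_{r+1}$ as the scalar $r$.
\end{itemize}
The action of $\tau$ extends to the completion $\widetilde V=\prod_{\nu\in\Lambda}V_\nu$. We write $\psi_\nu$ for the components of $\psi\in\widetilde V$.

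\begin{lmma}\label{Jet}
For $V$ as in Theorem \ref{Tensor}, some $\J_r$ kills a non-zero element of $\widetilde V$.
\end{lmma}
\begin{proof}
\textbf{Case 1.} $N\geqslant2$. Choose $y\in\f$ and a weight vector $v$ such that $\psi=\sum_{n\in\Gamma}y(n)v\ne0$. Take $m$ as in Proposition \ref{Local} for all $N$ standard basis vectors. For $x\in\f$, each component of $\big(t^a(t_i-1)^mx\big)\psi$ is an $m$-th difference of a polynomial of degree $<m$, so it vanishes. Since $\m^{Nm}\subseteq\sum_i(t_i-1)^mA$, we get $\J_{Nm+1}\psi=0$.

\smallskip\noindent\textbf{Case 2.} $N=1$. The central element $K_1$ acts by a scalar. Choose $x\in\g$ with $(x|x)\ne0$. If the scalar were non-zero, Lemma \ref{Weyl} for $x(-1),x(1),x(2)$ would make $x(2)$ nilpotent. This is impossible, as $[x(2),x(-2)]$ would be a non-zero scalar. So $K_1V=0$, and $\W_1$ acts on $V$.

Put $\psi(v)=\sum_ne_nv$ for $v\in V$. This is non-zero for some $v$. By Theorem \ref{Quoted}(2), $\m^md_1$ kills every $\psi(v)$ for some $m$. Let $h=(t_1-1)^2$ and $x\in\g$. The coefficients of $d_1(h)=2t_1(t_1-1)$ sum to zero, so $(hx)\psi(v)=\psi\big((hx)v\big)$. Hence $[fd_1,hx]=f\,d_1(h)\,x$ kills $\psi(v)$ for all $f\in\m^m$. Thus $\J_{m+1}\psi(v)=0$.
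\end{proof}

\noindent\textbf{Proof of Theorem \ref{Tensor}.}
Fix $\mu\in F(V)$. Let $r\geqslant0$ be minimal such that
\[
E=\{\psi\in\widetilde V\mid\J_{r+1}\psi=0\}
\]
is non-zero. Then $E$ is a $\J_0$-module.

For $x\in D$, put $\bar x=x$ and let $\sigma_x(a)$ be the action of $(t^a-1)x$ on $E$. For $x\in\g$ or $x\in\K$, put $\bar x=0$ and let $\sigma_x(a)$ be the action of $t^ax$. For $\psi\in E$ we then have
\begin{equation}\label{act}
x(a)\psi_\nu=\Big(\big(\sigma_x(a)+(\nu+a)(\bar x)\big)\psi\Big)_{\nu+a}.
\end{equation}
Put $j=r+1$, $r$ or $r-1$ according as $x$ lies in $D$, $\g$ or $\K$. (If $r=0$, then $\Z$ kills $E$ and we ignore $\K$.) Since $\m^{j+1}x$ kills $E$, the operator $\sigma_x(a)$ is a polynomial in $a$ of degree at most $j$. Its part $\sigma_x^\circ(a)$ of degree $j$ is the action of $\frac1{j!}\big(\sum_ia_i(t_i-1)\big)^jx$. So the operators $\sigma_x^\circ(a)$ span the image of $\J_r$ in $\mathrm{End}\,E$, which is finite-dimensional.

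Suppose that $\psi\in E$ has $\psi_\mu=0$. Applying (\ref{act}) twice to $x(n-a)x(a)\psi_\mu=0$ gives
\[
\Big(\big(\sigma_x(n-a)+(\mu+n)(\bar x)\big)\big(\sigma_x(a)+(\mu+a)(\bar x)\big)\psi\Big)_{\mu+n}=0\qquad(a,n\in\Gamma).
\]
Take the part of degree $2j$ in $a$, and then let $n$ vary. We obtain
\begin{equation}\label{sq}
\sigma_x^\circ(a)^2\psi=
\begin{cases}-a(x)\,\sigma_x^\circ(a)\psi&\text{if }r=0\text{ and }x\in D,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $E$ is infinite-dimensional, then a non-zero such $\psi$ exists, because $\dim V_\mu<\infty$.

\smallskip\noindent\textbf{Claim 1.} $r=0$.

Suppose $r\geqslant1$. If $E$ is finite-dimensional, take an eigenvector of $\mathcal E$ whose eigenvalue has maximal real part. It is killed by $\J_r$. If $E$ is infinite-dimensional, take $\psi\neq0$ satisfying (\ref{sq}). The image of $\J_r$ is abelian and has a finite basis of operators $\sigma_x^\circ(a)$. Among the products of distinct basis operators that do not kill $\psi$, take a longest one and apply it to $\psi$. The result is killed by $\J_r$. Either way, the minimality of $r$ is contradicted.

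\smallskip\noindent\textbf{Claim 2.} The $(\gl_N\oplus\g)$-module $E$ has a non-zero finite-dimensional submodule.

We may assume that $E$ is infinite-dimensional, and take $\psi\ne0$ satisfying (\ref{sq}). Then $\gl_N\oplus\g$ has a basis of elements acting locally finitely on $\psi$. For an element of a finite-dimensional Lie algebra, the vectors on which it acts locally finitely form a submodule. So these basis elements act locally finitely on the submodule generated by $\psi$. By the PBW theorem, that submodule is finite-dimensional.

\smallskip
Let $E_0\subseteq E$ be a finite-dimensional irreducible submodule, and let $E_0'$ be its twist by the trace character of $\gl_N$. By (\ref{act}), $t^n\otimes\psi\mapsto\psi_{\lambda+n}$ is a non-zero homomorphism $T(\lambda,E_0')\to V$. It is onto because $V$ is irreducible.\qed

\section{Modules of the Highest Weight Type}\label{S6}

Let $G\subseteq\Gamma$ be a subgroup of rank $r$ with $\Gamma/G$ torsion-free, and put $\tau_G=\bigoplus_{a\in G}\tau_a$. Choose co-ordinates in which $G=\ZZ^r\times\{0\}$. By (\ref{br}), $\tau_G$ is the full toroidal Lie algebra of rank $r$ attached to
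\[
\g_G=\g\oplus\mathrm{span}\{d_i,K_i\mid i>r\}.
\]
Here the new elements are central and orthogonal to $\g$, with $(d_i|K_j)=\delta_{ij}$ and $(d_i|d_j)=(K_i|K_j)=0$. The form is non-zero if $r<N$, so our results apply to $\tau_G$. The $d_i$ with $i>r$ act by scalars on irreducible weight $\tau_G$-modules. For $r=0$ we have $\tau_G=\g_G$, and a tensor module will mean a finite-dimensional irreducible module.

Let $\prec$ be a translation-invariant total order on $\Gamma/G$. For $a\in\Gamma$ we write $a\succ0$ if $a+G\succ0$. The order gives a decomposition $\tau=\tau^-\oplus\tau_G\oplus\tau^+$. Let $X$ be an irreducible weight $\tau_G$-module, and let $\tau^+$ act on it by zero. The induced $\tau$-module has a unique irreducible quotient, which we denote by $L(G,\prec,X)$. It is trivial exactly when $X$ is.

Suppose that an irreducible module $V$ is cut by $\theta$, and that $\theta$ attains its maximum on $P(V)$ at $\lambda$. Put $G_\theta=\Gamma\cap\ker\theta$ and $V^\theta=\bigoplus_{a\in G_\theta}V_{\lambda+a}$. By the PBW theorem, the \emph{top} $V^\theta$ is irreducible over $\tau_{G_\theta}$. Moreover $V\cong L(G_\theta,\prec_\theta,V^\theta)$, where $\prec_\theta$ is the order defined by $\theta$.

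\begin{lmma}\label{Top}
Let $N\geqslant2$, and let $V$ be a non-trivial irreducible module cut by $\theta$.
\begin{enumerate}
\item $\tau_bv\ne0$ whenever $v\ne0$ and $\theta(b)<0$.
\item Suppose that $\mu\in F(V)$ and $\theta(\nu-\mu)>0$ for some $\nu\in P(V)$. Then $\theta(\Gamma)\cong\ZZ$, and the top $V^\theta$ is cuspidal.
\end{enumerate}
\end{lmma}
\begin{proof}
(1) Every $\xi$ with $\theta(\xi)>0$ lies in $\C$. Now apply Lemma \ref{Cut}(1).

(2) By (1),
\begin{equation}\label{strip}
\dim V_{\nu'}\leqslant\dim\f\cdot\dim V_\mu\qquad\text{whenever }\theta(\nu'-\mu)>0.
\end{equation}
Suppose that $\theta(\Gamma)$ is dense in $\RR$. By (1) we may replace $\nu$ by a slightly lower weight, so we may assume $\nu\ne0$. The group $\Gamma\cap\CC\nu$ is cyclic. So for every $k\geqslant1$ there is $\alpha\in\Gamma\setminus\CC\nu$ with $0<k\theta(\alpha)<\theta(\nu-\mu)$. Let $\nu'$ be the last weight of $V$ in the sequence $\nu,\nu+\alpha,\nu+2\alpha,\dots$. The non-zero vectors of $V_{\nu'}$ are $\alpha$-primitive, so $\dim V_{\nu'-k\alpha}\geqslant p(k)$ by Lemma \ref{Growth}(1). For large $k$ this contradicts (\ref{strip}). Hence $\theta(\Gamma)\cong\ZZ$. The top therefore exists, and it is cuspidal by (\ref{strip}).
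\end{proof}

If $\Gamma/G$ has a least positive element, let $G^+\subseteq\Gamma$ be the preimage of the subgroup that it generates. Otherwise put $G^+=G$.

\begin{ppsn}\label{Mult}
Let $X$ be a non-trivial irreducible cuspidal $\tau_G$-module with weights in $\lambda+G$, and let $V=L(G,\prec,X)$.
\begin{enumerate}
\item $V_{\lambda+a}$ is zero if $a\succ0$, finite-dimensional if $a\in G^+$, and infinite-dimensional in all other cases.
\item $V$ determines $G$, $\prec$ and the isomorphism class of $X$.
\end{enumerate}
\end{ppsn}
\begin{proof}
We use induction on $N$. If $G\ne\Gamma$, the positive elements generate a proper convex cone in $(\Gamma/G)\otimes\RR$. So there is $\theta\ne0$ that vanishes on $G$ and is non-negative on positive elements. Then $V$ is cut by $\theta$, and its top $V^\theta$ is the module $L(G,\prec,X)$ formed over $\tau_{G_\theta}$. On the other hand, a non-trivial irreducible cuspidal module is never cut, by Theorem \ref{Tensor} and Proposition \ref{List}.

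(1) The assertion for $a\succ0$ is clear, and so is the case $G=\Gamma$.

Suppose $\Gamma/G\cong\ZZ$. We must show that $V$ is Harish-Chandra. This is the argument of Berman--Billig \cite{BB} (see also \cite{BZ}), which we recall. By Theorem \ref{Tensor} there is a surjection $\pi$ from a tensor module onto $X$. A weight space lying $j$ steps below $X$ is spanned by finitely many families
\[
v(b)=x_1(b_1)\cdots x_i(b_i)\,\pi\big(t^{\,a-b_1-\dots-b_i}\otimes e\big),\qquad i\leqslant j,
\]
in which each $b_l$ runs over a fixed negative coset of $G$. Let $y$ be a monomial of height $j$ in $U(\tau^+)$. The structure constants of $\tau$ and of the tensor module are polynomial. So commuting $y$ to the right shows that $y\,v(b)$ is a polynomial in $b$, of degree bounded in terms of $j$ alone. By irreducibility, a vector of this weight that is killed by all such $y$ is zero. Hence $v(b)$ is itself a polynomial in $b$, and its values span a finite-dimensional space.

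Now suppose that $\Gamma/G$ has rank at least $2$. If $G_\theta=G$, then $\theta(\Gamma)$ is dense and $G^+=G$. If $G_\theta\ne G$, then $V^\theta$ is cut as a $\tau_{G_\theta}$-module, so it is not cuspidal. In both cases, Lemma \ref{Top}(2) gives $\dim V_{\lambda+a}=\infty$ whenever $\theta(a)<0$. In both cases $G^+$ is unchanged when $\Gamma$ is replaced by $G_\theta$. So the induction hypothesis for $V^\theta$ covers the remaining $a$, namely those in $G_\theta$.

(2) We have $G=\Gamma$ exactly when $V$ is not cut. If $V$ is cut, then $\theta$ is unique up to a positive factor. For $N\geqslant2$ this follows from Lemma \ref{Top}(1), which shows that $P(V)$ is stable under adding any $b$ with $\theta(b)<0$. For $N=1$, a module cut in both directions is killed by $\tau_k$ for large $|k|$, and so is trivial by Lemma \ref{Gen}. Thus $V$ determines $G_\theta$, $\prec_\theta$ and $V^\theta$, and induction finishes the proof.
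\end{proof}

\section{The Main Classification Theorems}\label{S7}

\begin{thm}\label{MainA}
Let $V$ be a non-trivial irreducible weight module over $\tau$, with weights in a coset $\Lambda$ of $\Gamma$. Suppose that $0\leqslant\dim V_\mu<\infty$ for one $\mu\in\Lambda$. Then exactly one of the following holds.
\begin{enumerate}
\item $V$ is a quotient of a tensor module, and so is one of the modules of Proposition \ref{List}.
\item $V$ is cut.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{Tensor}, $F(V)\ne\{0\}$ when $N\geqslant2$. So $V$ is cuspidal or cut, by Propositions \ref{NonZero} and \ref{One}. In the cuspidal case, Theorem \ref{Tensor} gives (1). The two cases exclude each other by Proposition \ref{List}.
\end{proof}

\begin{thm}\label{MainB}
A non-trivial irreducible weight module $V$ over $\tau$ has a non-zero finite-dimensional weight space if and only if $V\cong L(G,\prec,X)$, where
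\begin{enumerate}
\item[(a)] $G$ is a subgroup of $\Gamma$ of rank $r$, $0\leqslant r\leqslant N$, with $\Gamma/G$ torsion-free;
\item[(b)] $\prec$ is a translation-invariant total order on $\Gamma/G$;
\item[(c)] $X$ is a non-trivial irreducible quotient of a tensor module $T(\lambda,E)$ over $\tau_G$, with $E$ a finite-dimensional irreducible $(\gl_r\oplus\g_G)$-module.
\end{enumerate}
The triple $(G,\prec,X)$ is determined by $V$. A weight of $V$ has finite multiplicity if and only if it lies in $P(X)+G^+$. In particular, $V$ is a Harish-Chandra module if and only if $r\geqslant N-1$.
\end{thm}
\begin{proof}
By Proposition \ref{Mult}, it only remains to show that a module $V$ with $0<\dim V_\mu<\infty$ has the stated form. We use induction on $N$, the case of rank zero being clear. If $V$ is not cut, Theorem \ref{MainA} applies and we take $G=\Gamma$. So let $V$ be cut by $\theta$.

\smallskip\noindent\textbf{Claim.} The top $V^\theta$ exists and has a non-zero finite-dimensional weight space.

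This is clear if $\theta$ attains its maximum on $P(V)$ at $\mu$. Otherwise, for $N\geqslant2$ it follows from Lemma \ref{Top}(2). For $N=1$ we may assume that $V^\theta=V_{\mu+k}$ with $k\geqslant1$. The vectors of $V^\theta$ killed by $\tau_{-k}$ form a $\tau_0$-submodule. If it were all of $V^\theta$, then $\tau_{-j}=[\tau_{k-j},\tau_{-k}]$ would also kill $V^\theta$ for $0<j<k$, and $V_\mu$ would vanish. So this submodule is zero, and $\dim V^\theta\leqslant\dim\f\cdot\dim V_\mu$.

\smallskip
By induction, $V^\theta\cong L(G,\prec',X)$ over $\tau_{G_\theta}$. Order $\Gamma/G$ first by $\theta$ and then by $\prec'$, and call this order $\prec$. Then $X\subseteq V$ is killed by $\tau^+$, so $V\cong L(G,\prec,X)$.
\end{proof}

\begin{rmk}
Taking $\g=0$ gives both theorems for $\mathcal Vir$ with $N\geqslant2$. The $\W_N$-modules among these are the ones for which all $K_i$ act on $X$ by zero. For $\g$ simple or zero, the cases $r=N$ and $r=N-1$ of Theorem \ref{MainB} are the main theorems of \cite{P}.
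\end{rmk}

\begin{crlre}\label{Conj}
Let $N\geqslant2$, and let $V$ be an irreducible weight module over $\tau$, $\mathcal Vir$ or $\W_N$.
\begin{enumerate}
\item If $V$ is mixed, then it is cut, and so is neither dense nor punctured. Thus the conjecture of Mazorchuk--Zhao \cite{MZ2} holds.
\item $V$ is dense, punctured or cut. If it is punctured, then $V\cong\dd\Omega^k(0)$ for some $0\leqslant k<N$.
\item If $V$ has $N+1$ affinely independent weights of finite multiplicity, then $V$ is a Harish-Chandra module.
\end{enumerate}
\end{crlre}
\begin{proof}
A module that is mixed or not dense has $F(V)\ne\emptyset$. So (1) and (2) follow from Theorem \ref{MainA} and Proposition \ref{List}. In (3), Theorem \ref{MainB} shows that $G^+$ has rank $N$, and hence $r\geqslant N-1$.
\end{proof}

\begin{rmk}
Some finiteness hypothesis is needed for a list of this kind. If $\g$ is simple and $E$ is any infinite-dimensional irreducible $\g$-module, then $A\otimes E$ is an irreducible weight $\tau$-module whose weight spaces are all infinite-dimensional. As in \cite{P}, our weights are taken with respect to $D$. We do not treat modules whose multiplicities become finite only after a Cartan subalgebra of $\g$ is added to $D$.
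\end{rmk}

\end{document}
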